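\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,total={16cm,23cm},left=3cm,top=3cm]{geometry}
\setlist[enumerate,1]{label={\textup{(\arabic*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Kunze--Stein phenomenon in Wiener--Luxemburg amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A15, 22E30, 46E30}
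\keywords{Kunze--Stein phenomenon, Wiener--Luxemburg amalgam spaces, rearrangement-invariant spaces, Orlicz spaces, $L^p$-conjecture, rapid decay}

\begin{abstract}
We solve the endpoint problem for the Kunze--Stein phenomenon on $L^p$, $p\neq 2$, in arbitrary real rank. That is, we find the largest rearrangement-invariant space that convolves $L^p(G)$ into itself, where $G$ is a noncompact connected semisimple Lie group with finite centre. It is the Wiener--Luxemburg amalgam of $L^1$ and a Lorentz--Zygmund space whose logarithmic exponent depends on the rank. For $p=2$ we prove a sharp form of the rapid decay inequality in which the radius of the support is replaced by the logarithm of its measure.

We then apply these estimates to show that the $L^p$-conjecture fails for Orlicz spaces. We determine which of the spaces $L^p\log^\beta L$, $1<p\leq 2$, are convolution algebras on $G$, and we characterise the connected groups on which the conjecture fails.
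\end{abstract}

\maketitle

\section{Introduction}

This paper deals with convolution on a noncompact connected semisimple Lie group $G$ with finite centre. We ask which conditions on the size of a function make it a convolution operator on $L^p(G)$, and which such conditions are preserved by convolution. The answers restrict the large values and the small values of the function in quite different ways, and they are naturally expressed by the Wiener--Luxemburg amalgam spaces $WL(Y,Z)$ introduced by Pe\v{s}a in \cite{Pesa}.

Kunze and Stein \cite{KunzeStein} discovered that $L^q*L^2\subseteq L^2$ on $SL(2,\R)$ whenever $1\leq q<2$. After work of Herz \cite{Herz} and others, this was proved for every $G$ as above by Cowling \cite{Cowling78}. It follows that $L^q*L^p\subseteq L^p$ for $1\leq q<p\leq 2$. The inclusion fails for $q=p$, which raises the problem of finding the correct endpoint. In real rank one, Cowling, Meda and Setti showed that $L^{p,1}*L^p\subseteq L^p$ for $1<p<2$ (see \cite{Cowling97} and the account in \cite{Ionescu}), and Ionescu \cite{Ionescu} proved that $L^{2,1}*L^{2,1}\subseteq L^{2,\infty}$. In higher rank, functions that are bi-invariant under a maximal compact subgroup can be treated by Herz's formula, which is recalled in Theorem~\ref{THerz}. For general functions the sharp endpoint has, to the best of our knowledge, remained unknown.

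A related classical fact is the property of rapid decay (see \cite{Herz} and \cite{CPS}): if $f$ is supported in a ball of radius $R\geq1$, then its convolution norm on $L^2$ is at most a power of $R$ times $\norm{f}_2$. Here the behaviour of $f$ at infinity is understood topologically. The idea of \cite{Pesa} is that in rearrangement-invariant (r.i.) spaces local and global behaviour should instead be separated by cutting the non-increasing rearrangement $f^*$, after which the two parts can be prescribed independently. We bring this point of view to convolution on $G$. The radius of the support is replaced by the logarithm of its measure, and we prove that the exponents dictated by bi-invariant functions remain valid for all functions.

Our main result, Theorem~\ref{TOD}, states that if $G$ has real rank $r$ and $1<p<2$, then
\begin{equation*}
\sup_{h^*=f^*}\ \sup_{\norm{g}_p\leq1}\norm{h*g}_p\approx\int_0^1 f^*(t)\,dt+\int_1^\infty f^*(t)\Bigl(\frac{\log^{r-1}(e+t)}{t}\Bigr)^{1/p'}dt .
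\end{equation*}
The right-hand side is a Wiener--Luxemburg quasinorm, and it defines the largest r.i.~space that convolves $L^p$ into itself. The case $p>2$ follows by duality. For $p=2$ we show in Corollary~\ref{CRD} that
\begin{equation*}
\norm{f*g}_2\lesssim \log^{\nu/2}\bigl(e+|\{f\neq0\}|\bigr)\norm{f}_2\norm{g}_2 ,
\end{equation*}
where $\nu$ is the pseudo-dimension of $G$, and that the exponent cannot be lowered. For this value of $p$ we do not identify the largest r.i.~space; see Remark~\ref{RGap}.

The second question goes back to the $L^p$-conjecture of \.{Z}elazko and Rajagopalan, proved by Saeki \cite{Saeki}: for $p>1$, the space $L^p$ on a locally compact group is a convolution algebra only if the group is compact. Its Orlicz version asks whether an Orlicz space that is a convolution algebra must be contained in $L^1$. This was confirmed for abelian groups by Hudzik, Kami\'nska and Musielak \cite{HKM} and, under mild assumptions on the Young function, for amenable groups by Akbarbaglu and Maghsoudi \cite{AM}. The work of Cowling, Meda and Setti shows that $L^{p,1}$, $1<p<2$, is an algebra in rank one, but this is not an Orlicz space. We answer the question in the negative. If the Young function behaves like $u^p\log^\beta(1/u)$ near zero, where $1<p\leq 2$, then by Theorem~\ref{TCA} the Orlicz space on $G$ is an algebra if and only if $\beta>r(p-1)$ for $p<2$, or $\beta>\nu$ for $p=2$.

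Several of our tools are borrowed. The combination of analytic continuation with the Plancherel formula is the method of \cite{KunzeStein}, the passage to the boundary is due to Herz, and the analytic family in Section~\ref{CHKS} is a version of the mixed-norm construction of \cite{Cowling78}. What we add is that this family is the Laplace transform of a positive measure which is essentially carried by a cube of logarithmic size. This is where the exact powers of the logarithm come from.

The text is organised in the following way. Section~\ref{CHP} collects the background on amalgams and on semisimple groups. Section~\ref{CHKS} is the core of the paper and contains the convolution estimates and the description of the optimal space. In Section~\ref{CHCA} we turn to convolution algebras, where the proof rests on changing the local component of an Orlicz space while keeping its global component. Finally, in Appendix~\ref{Appendix} we leave the semisimple setting and determine the connected groups on which the Orlicz version of the $L^p$-conjecture fails.

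\section{Preliminaries}\label{CHP}

Here we fix the notation and state the known results that will be used. For r.i.~spaces we follow \cite{BS}, and for semisimple groups \cite{Helgason} and \cite{Knapp}.

All groups are locally compact and $\sigma$-compact, and $|E|$ is the left Haar measure of $E$. We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on the group and on the spaces involved but not on the functions or on the parameters $R$, $m$, $n$. The relation $a\approx b$ means that $a\lesssim b\lesssim a$, and $p'$ is the conjugate exponent. We put
\begin{equation*}
\norm{f}_{Cv_p}=\sup\bigl\{\norm{\,|f|*g\,}_p;\ g\geq0,\ \norm{g}_p\leq1\bigr\}.
\end{equation*}
This functional is monotone and subadditive, it respects increasing limits, and $\norm{f}_{Cv_p}\leq\norm{f}_1$. Inclusions such as $X*Y\subseteq Z$ are understood for non-negative functions. Since a positive operator defined on all of $L^p$ is bounded, $X*L^p\subseteq L^p$ means that $\norm{f}_{Cv_p}<\infty$ for every $f\in X$.

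\subsection{Wiener--Luxemburg amalgams}

An r.i.~space will always be an r.i.~Banach function space $X$ over $(0,\infty)$, up to equivalence of norms. It is transferred to a group $G$ by declaring that $f\in X(G)$ if $f^*\in X$, and we usually omit $G$ from the notation.

\begin{definition}[\cite{Pesa}]\label{DWL}
Given r.i.~spaces $Y$ and $Z$, the amalgam $WL(Y,Z)$ consists of the functions for which
\begin{equation*}
\norm{f}_{WL(Y,Z)}=\norm{f^*\chi_{[0,1]}}_Y+\norm{f^*\chi_{(1,\infty)}}_Z
\end{equation*}
is finite. The two terms are its local and its global component.
\end{definition}

It is shown in \cite[Section~3]{Pesa} that $WL(Y,Z)$ is again an r.i.~space, that $WL(Z,Z)=Z$, and that
\begin{equation*}
L^\infty\cap Z=WL(L^\infty,Z)\subseteq WL(Y,Z)\subseteq WL(L^1,Z).
\end{equation*}
In particular, for a non-negative $f\in WL(Y,Z)$ we have
\begin{equation}\label{ESplit}
f=(f-f^*(1))_++\min\{f,f^*(1)\}\in L^1+(L^\infty\cap Z).
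\end{equation}
On a unimodular group, translations on either side and the inversion $\check f(x)=f(x^{-1})$ preserve $f^*$. By Minkowski's inequality, every r.i.~space $X$ then satisfies
\begin{equation}\label{EMod}
L^1*X\subseteq X\qquad\text{and}\qquad X*L^1\subseteq X.
\end{equation}

We will also need an interpolation lemma for Orlicz modulars, which goes back to Peetre \cite{Peetre}. We include the proof because it matters that the constant is absolute.

\begin{lemma}\label{LInt}
Let $1\leq q<p\leq2$ and let $\Psi\geq 0$ be such that $\Psi(0)=0$, $\Psi(u)/u^q$ is non-decreasing and $\Psi(u)/u^p$ is non-increasing. If a linear operator $T$ is a contraction on both $L^q$ and $L^p$, then $\int\Psi(|Tg|)\leq8\int\Psi(|g|)$ for all $g\in L^q+L^p$.
\end{lemma}

\begin{proof}
Write $\Psi(u)=u^qh(u^{p-q})$. Then $h$ is quasiconcave, so its least concave majorant $\tilde h$ satisfies $h\leq\tilde h\leq2h$. The function $u^q\tilde h(u^{p-q})$ is an integral, with respect to a positive measure, of the functions $u^q$, $u^p$ and $\Psi_s(u)=\min\{u^p,su^q\}$, $s>0$. It is therefore enough to prove the estimate for $\Psi_s$ with the constant $4$. Let $g_0$ be the restriction of $g$ to the set where $|g|^p\leq s|g|^q$ and let $g_1=g-g_0$. As $\Psi_s(u+v)\leq4\Psi_s(u)+4\Psi_s(v)$, we get
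\begin{equation*}
\int\Psi_s(|Tg|)\leq4\norm{Tg_0}_p^p+4s\norm{Tg_1}_q^q\leq4\int\Psi_s(|g|).\qedhere
\end{equation*}
\end{proof}

\subsection{Semisimple groups}\label{SSG}

Let $G=KAN$ be an Iwasawa decomposition of a noncompact connected semisimple Lie group with finite centre. Let $\fa$ be the Lie algebra of $A$, $\fa^+$ the positive chamber, $\Sigma_0^+$ the set of indivisible positive roots, and $\rho$ half the sum of the positive roots counted with their multiplicities $m_\alpha$. We put
\begin{equation*}
r=\dim\fa,\qquad d=\#\Sigma_0^+,\qquad \nu=r+2d .
\end{equation*}
The number $\nu$ is known as the pseudo-dimension of $G$.

Let $P=MAN$ be the minimal parabolic subgroup and let $\sigma$ be the $K$-invariant probability measure on $B=G/P=K/M$. For $b=kM$ define $a(g,b)\in\fa$ by $g^{-1}k\in K\exp(-a(g,b))N$. The image of $\sigma$ under $g$ has the density $e^{2\rho(a(g,b))}$. For $z\in\fa^*_\C$ put
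\begin{equation*}
\pi_z(g)\xi(b)=e^{(\rho+z)(a(g,b))}\xi(g^{-1}b),\qquad \pi_z(f)=\int_Gf(g)\pi_z(g)\,dg .
\end{equation*}
We abbreviate $\pi^{p}=\pi_{(2/p-1)\rho}$, which is an isometric representation on $L^p(B)$, and we write
\begin{equation*}
\varphi_p(g)=\int_Be^{(2/p)\rho(a(g,b))}\,d\sigma(b).
\end{equation*}

The first result we rely on is Herz's principe de majoration, see \cite{Herz} and \cite{Cowling97}.

\begin{theorem}\label{THerz}
Let $1<p<\infty$ and $f\geq0$. Then $\norm{f}_{Cv_p}\leq\norm{\pi^p(f)}_{L^p(B)\to L^p(B)}$. If $f$ is bi-$K$-invariant, then $\norm{f}_{Cv_p}=\int_Gf\varphi_p$.
\end{theorem}

The second one is the part of Harish-Chandra's Plancherel formula \cite{HC} that belongs to the spherical principal series. We state it together with a lower bound for its density, which follows from the Gindikin--Karpelevich formula \cite[Chapter~IV]{Helgason}.

\begin{theorem}\label{TPl}
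For $f\in L^1\cap L^2$ we have
\begin{equation*}
\int_{\fa^*}\norm{\pi_{i\lambda}(f)}_{HS}^2\,|\mathbf c(\lambda)|^{-2}\,d\lambda\lesssim\norm{f}_2^2,
\qquad\text{where}\qquad
|\mathbf c(\lambda)|^{-2}\gtrsim(1+|\lambda|)^{-2d}\prod_{\alpha\in\Sigma_0^+}\langle\alpha,\lambda\rangle^2 .
\end{equation*}
\end{theorem}

We will further use a maximal chain of parabolic subgroups. Enumerate the simple roots as $\alpha_1,\dots,\alpha_r$. For $0\leq j<r$, let $P_j\supseteq P$ be the standard parabolic subgroup associated with $\{\alpha_1,\dots,\alpha_j\}$, and let $\rho_j$ be half the sum, with multiplicities, of the positive roots outside the span of this set. Thus $P_0=P$ and $\rho_0=\rho$. Since $\langle\rho_j,\alpha_k\rangle=0$ for $k\leq j$ and $\langle\rho_j,\alpha_{j+1}\rangle>0$, the functionals $\rho_0,\dots,\rho_{r-1}$ form a basis of $\fa^*$. Let $\sigma_j$ be the $K$-invariant probability measure on $G/P_j$. We regard functions on $G/P_j$ as functions on $B$. With this convention, the image of $\sigma_j$ under $g$ has the density $e^{2\rho_j(a(g,b))}$, see \cite[Chapter~VIII]{Knapp}.

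We close this section with the estimates behind all our examples. For $g\in K\exp(H)K$ with $H\in\overline{\fa^+}$, put $\delta(g)=2\rho(H)$. Let $V(s)=|\{\delta\leq s\}|$ and $S_n=\{n\leq\delta<n+1\}$.

\begin{lemma}\label{LVol}
The function $V$ is a homeomorphism of $[0,\infty)$. For $s\geq1$ and $n\geq1$ we have
\begin{equation*}
V(s)\approx s^{r-1}e^s,\qquad |S_n|\approx n^{r-1}e^n,\qquad\int_{S_n}\varphi_2\gtrsim n^{r+d-1}e^{n/2}.
\end{equation*}
Moreover, $\varphi_p\geq e^{-\delta/p'}$ on $G$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
In Cartan coordinates the Haar measure has a density proportional to $\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(H)$. This is $\lesssim e^{2\rho(H)}$ everywhere, and $\approx e^{2\rho(H)}$ if $2\rho(H)\geq1/2$ and $H$ stays in a fixed closed cone inside $\fa^+\cup\{0\}$. The claims about $V$ and $|S_n|$ follow. To estimate the integral, use on the same cone Anker's formula \cite{Anker}
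\begin{equation*}
\varphi_2(\exp H)\approx e^{-\rho(H)}\prod_{\alpha\in\Sigma_0^+}(1+\alpha(H)).
\end{equation*}
Finally, the function $D=e^{2\rho(a(g,\cdot))}$ has integral $1$ over $B$, and $D\leq e^{\delta(g)}$ by Kostant's convexity theorem. Hence $\varphi_p(g)=\int D^{1/p}\,d\sigma\geq e^{-\delta(g)/p'}$.
\end{proof}

\section{The Kunze--Stein phenomenon}\label{CHKS}

In this section $G$ is as in Subsection~\ref{SSG}. We first place the matrix coefficients of $\pi^p(f)$ in an analytic family, then derive the basic inequalities, and finally describe the optimal space.

\subsection{An analytic family}

Fix a bounded compactly supported function $f\geq0$ on $G$ and two strictly positive continuous probability densities $\xi,\eta$ on $B$. Let $\xi_j$ and $\eta_j$ be the densities, with respect to $\sigma_j$, of the images of $\xi\sigma$ and $\eta\sigma$ on $G/P_j$. They are bounded and bounded away from zero. We write $\mu=\eta\sigma$, and $e_0,\dots,e_{r-1}$ for the standard basis of $\C^r$.

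\begin{definition}
For $g\in G$, $b\in B$, $0\leq j<r$ and $w\in\C^r$ we put
\begin{equation*}
L_j(g,b)=e^{2\rho_j(a(g,b))}\,\frac{\xi_j(g^{-1}b)}{\eta_j(b)},\qquad
F(w)=\int_Gf(g)\int_B\prod_{j=0}^{r-1}L_j(g,b)^{w_j}\,d\mu(b)\,dg .
\end{equation*}
\end{definition}

The function $F$ is entire, and the quantity we need to estimate is
\begin{equation}\label{ECoef}
F(e_0/p)=\int_B\bigl(\pi^p(f)\xi^{1/p}\bigr)\,\eta^{1/p'}\,d\sigma .
\end{equation}
To absorb the Plancherel density we also introduce, for $\zeta\in\C^r$,
\begin{equation*}
\gamma(\zeta)=2\sum_j\zeta_j\rho_j,\qquad
\Pi(\zeta)=\prod_{\alpha\in\Sigma_0^+}\langle\alpha,\gamma(\zeta)\rangle,\qquad
\widetilde F(\zeta)=\Pi(\zeta)\,e^{\sum_j\zeta_j^2}\,F(e_0/2+\zeta),
\end{equation*}
where the inner product is extended bilinearly. Note that $\gamma$ is a linear isomorphism and that $\Pi$ is a non-zero homogeneous polynomial of degree $d$. None of the constants below depends on $f$, $\xi$ or $\eta$.

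\begin{lemma}\label{LAF}
Let $\mathcal C\subseteq\R^r$ be the convex hull of the vectors $e_j$ and $e_0-e_j$, $0\leq j<r$. Then
\begin{enumerate}
\item\label{LAF1} $|F(w)|\leq\norm{f}_1$ whenever $\re w\in\mathcal C$,
\item\label{LAF2} $\int_{\R^r}|\widetilde F(iy)|^2\,dy\lesssim\norm{f}_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $g$ and let $\mu_g$ be the image of $\xi\sigma$ under $g$. Then $d\mu_g=L_0\,d\mu$. Likewise, $L_j$ is a function on $G/P_j$, and it is the derivative of the image of $\mu_g$ with respect to the image of $\mu$ on that space. Consequently
\begin{equation*}
\int_BL_j\,d\mu=1\qquad\text{and}\qquad\int_BL_0L_j^{-1}\,d\mu=\int_BL_j^{-1}\,d\mu_g=1 .
\end{equation*}
By H\"older's inequality, the set of those $x\in\R^r$ for which $\int\prod_jL_j^{x_j}\,d\mu\leq1$ is convex. It thus contains $\mathcal C$, which proves \ref{LAF1}.

For $y\in\R^r$, the functions $\xi^{(y)}=\xi^{1/2}\prod_j\xi_j^{iy_j}$ and $\eta^{(y)}=\eta^{1/2}\prod_j\eta_j^{-iy_j}$ are unit vectors in $L^2(B)$, and
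\begin{equation*}
F(e_0/2+iy)=\int_B\bigl(\pi_{i\gamma(y)}(f)\xi^{(y)}\bigr)\,\eta^{(y)}\,d\sigma .
\end{equation*}
Hence $|\widetilde F(iy)|\leq|\Pi(y)|e^{-|y|^2}\norm{\pi_{i\gamma(y)}(f)}_{HS}$, and \ref{LAF2} follows from Theorem~\ref{TPl}.
\end{proof}

The Plancherel formula controls only averages of $F$. The next lemma, in which the positivity of $f$ is essential, lets us pass from averages to a single value.

\begin{lemma}\label{LFlat}
Let $1<p\leq2$ and $R\geq1$, and suppose that $F(e_0/p)\geq8re^{-R/p'}\norm{f}_1$. Then
\begin{equation*}
|F(e_0/p+iy)|\geq\tfrac14F(e_0/p)\qquad\text{whenever }y\in\R^r\text{ and }\max_j|y_j|\leq\frac1{2rR}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\tau$ be the image of the positive measure $f(g)L_0(g,b)^{1/p}\,d\mu(b)\,dg$ under the map $(\log L_0,\dots,\log L_{r-1})$. Then
\begin{equation*}
F(e_0/p+w)=\int_{\R^r}e^{w\cdot v}\,d\tau(v),
\end{equation*}
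so the total mass of $\tau$ is $F(e_0/p)$. The set $\mathcal C$ contains $0$, $e_0$, $e_j$ and $e_0-e_j$. As $1/p'\leq1/p$, it also contains $e_0/p\pm e_j/p'$. Lemma~\ref{LAF} therefore gives $\int e^{\pm v_j/p'}\,d\tau\leq\norm{f}_1$ for every $j$. By Chebyshev's inequality,
\begin{equation*}
\tau\bigl(\R^r\setminus[-R,R]^r\bigr)\leq2re^{-R/p'}\norm{f}_1\leq\tfrac14F(e_0/p).
\end{equation*}
On $[-R,R]^r$ we have $|y\cdot v|\leq1/2$, whence $\cos(y\cdot v)\geq7/8$. It follows that
\begin{equation*}
\re F(e_0/p+iy)\geq\bigl(\tfrac34\cdot\tfrac78-\tfrac14\bigr)F(e_0/p)\geq\tfrac14F(e_0/p).\qedhere
\end{equation*}
\end{proof}

\subsection{The basic inequalities}

We can now prove the estimates on which the rest of the paper is built. The powers of $R$ differ in the two cases because $\Pi$ vanishes at the origin but not at the other multiples of $e_0$.

\begin{theorem}\label{TBI}
For every $R\geq1$ and every $f\in L^1\cap L^2$,
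\begin{equation}\label{EB2}
\norm{f}_{Cv_2}\lesssim R^{\nu/2}\norm{f}_2+e^{-R/2}\norm{f}_1 .
\end{equation}
If $1<p<2$, then
\begin{equation}\label{EBp}
\norm{f}_{Cv_p}\lesssim R^{(r-1)/p'}\norm{f}_1^{1-2/p'}\norm{f}_2^{2/p'}+e^{-R/p'}\norm{f}_1 .
\end{equation}
\end{theorem}

\begin{proof}
By monotone convergence we may assume that $f$ is non-negative, bounded and compactly supported. The operator $\pi^p(f)$ is positive, so its norm on $L^p(B)$ is the supremum of \eqref{ECoef} over all admissible $\xi$ and $\eta$. In view of Theorem~\ref{THerz}, it suffices to bound $F(e_0/p)$ by the right-hand side of \eqref{EB2} or \eqref{EBp}, respectively. If the assumption of Lemma~\ref{LFlat} fails, then the second summand already does this. We may thus suppose that the conclusion of that lemma holds. Put $I=[-\frac1{2rR},\frac1{2rR}]$.

Let $p=2$. By the homogeneity of $\Pi$ and part~\ref{LAF2} of Lemma~\ref{LAF},
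\begin{equation*}
F(e_0/2)^2R^{-r-2d}\approx F(e_0/2)^2\int_{I^r}|\Pi(y)|^2\,dy\lesssim\int_{I^r}|\widetilde F(iy)|^2\,dy\lesssim\norm{f}_2^2 .
\end{equation*}
This proves \eqref{EB2}.

Let now $p<2$ and put $\theta=1/p-1/2$, so that $0<\theta<1/2$ and $1-2\theta=2/p'$. For fixed $y'\in\R^{r-1}$ consider the function $h(z)=\widetilde F(z,iy')$ in the strip $0\leq\re z\leq1/2$. There the real part of $e_0/2+(z,iy')$ lies on the segment between $e_0/2$ and $e_0$, which is contained in $\mathcal C$. The factor $\Pi(\zeta)e^{\sum\zeta_j^2}$ is bounded when $\re\zeta$ is bounded. Hence $|h|\leq C\norm{f}_1$ in the strip, uniformly in $y'$.

Since $\log|h|$ is subharmonic and bounded above, it is majorised by its Poisson integral. That is,
\begin{equation*}
\log|h(\theta)|\leq(1-2\theta)\int_\R\log|h(it)|\,Q_\theta(t)\,dt+2\theta\log\bigl(C\norm{f}_1\bigr),
\end{equation*}
where $Q_\theta$ is a bounded probability density that depends only on $\theta$. We multiply by $p'$ and apply Jensen's inequality to get
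\begin{equation*}
|\widetilde F(\theta,iy')|^{p'}\lesssim\norm{f}_1^{p'-2}\int_\R|\widetilde F(it,iy')|^2\,dt .
\end{equation*}
Integration in $y'$ and part~\ref{LAF2} of Lemma~\ref{LAF} yield
\begin{equation}\label{EHY}
\int_{\R^{r-1}}|\widetilde F(\theta,iy')|^{p'}\,dy'\lesssim\norm{f}_1^{p'-2}\norm{f}_2^2 .
\end{equation}
For $r=1$ there is no variable $y'$ and this last integration is omitted.

The real part of $\gamma(\theta,iy')$ is $2\theta\rho$, and therefore
\begin{equation*}
|\Pi(\theta,iy')|\geq\prod_{\alpha\in\Sigma_0^+}2\theta\langle\alpha,\rho\rangle>0 .
\end{equation*}
Together with Lemma~\ref{LFlat}, this shows that $|\widetilde F(\theta,iy')|\gtrsim F(e_0/p)$ for $y'\in I^{r-1}$. The left-hand side of \eqref{EHY} is thus $\gtrsim R^{1-r}F(e_0/p)^{p'}$, and \eqref{EBp} follows.
\end{proof}

\subsection{The optimal space}

Let us introduce the space that supplies the global component of the answer.

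\begin{definition}
For $1<p<2$ put
\begin{equation*}
\omega_p(t)=\Bigl(\frac{\log^{r-1}(e+t)}{1+t}\Bigr)^{1/p'},\qquad t>0 .
\end{equation*}
By $\Lambda_p$ we denote the Lorentz--Zygmund space $L^{p,1}(\log L)^{(r-1)/p'}$, given by the functional
\begin{equation*}
\int_0^\infty f^*(t)\,t^{-1/p'}\log^{(r-1)/p'}(e+t)\,dt .
\end{equation*}
\end{definition}

Both weights are equivalent to non-increasing ones, so $\Lambda_p$ is an r.i.~space. Using $f^*(1)\leq\int_0^1f^*$ one checks directly that
\begin{equation}\label{EWL}
\norm{f}_{WL(L^1,\Lambda_p)}\approx\int_0^\infty f^*\omega_p .
\end{equation}

\begin{theorem}\label{TOD}
Let $1<p<2$ and $q\in\{p,p'\}$. Then every measurable $f$ on $G$ satisfies
\begin{equation}\label{EOD}
\sup_{h^*=f^*}\norm{h}_{Cv_q}\approx\norm{f}_{WL(L^1,\Lambda_p)} .
\end{equation}
Consequently, an r.i.~space $X$ satisfies $X*L^q\subseteq L^q$ on $G$ if and only if $X\subseteq WL(L^1,\Lambda_p)$.
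\end{theorem}

\begin{proof}
By duality, $\norm{h}_{Cv_{p'}}=\norm{\check h}_{Cv_p}$. Since inversion preserves rearrangements, we may assume that $q=p$.

We start with the upper estimate. Let $E\subseteq G$ have finite measure $t$. If $t\leq1$, then $\norm{\chi_E}_{Cv_p}\leq t$. If $t>1$, then \eqref{EBp} with $R=\log(e+t)$ gives
\begin{equation*}
\norm{\chi_E}_{Cv_p}\lesssim t^{1/p}\log^{(r-1)/p'}(e+t).
\end{equation*}
In both cases $\norm{\chi_E}_{Cv_p}\lesssim\int_0^t\omega_p$, and this is trivially true for $t=\infty$ as well. Therefore
\begin{equation*}
\norm{h}_{Cv_p}\leq\int_0^\infty\norm{\chi_{\{|h|>s\}}}_{Cv_p}\,ds\lesssim\int_0^\infty\int_0^{|\{|h|>s\}|}\omega_p(t)\,dt\,ds=\int_0^\infty h^*\omega_p .
\end{equation*}

For the lower estimate, observe that by Lemma~\ref{LVol} the map $V\circ\delta$ carries the Haar measure to the Lebesgue measure on $(0,\infty)$. The bi-$K$-invariant function $h=f^*\circ V\circ\delta$ thus satisfies $h^*=f^*$. The same lemma gives $\omega_p(V(s))\approx e^{-s/p'}$ for all $s>0$, and so $\varphi_p\gtrsim\omega_p\circ V\circ\delta$. By Theorem~\ref{THerz},
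\begin{equation*}
\norm{h}_{Cv_p}=\int_Gh\varphi_p\gtrsim\int_0^\infty f^*\omega_p .
\end{equation*}
In view of \eqref{EWL}, this proves \eqref{EOD}.

The sufficiency in the last assertion follows from the upper estimate. For the necessity, note that if $f\in X$, then the function $h$ just constructed belongs to $X$ too.
\end{proof}

For $r=1$ we have $\Lambda_p=L^{p,1}$, and we recover the inclusion of Cowling, Meda and Setti. For $r\geq2$ the theorem shows that their inclusion fails and gives its optimal replacement.

We next record the measure-theoretic form of rapid decay. Put
\begin{equation*}
\beta_p=r(p-1)\quad\text{for }1<p<2,\qquad\beta_2=\nu .
\end{equation*}

\begin{corollary}\label{CRD}
Let $1<p\leq2$ and $R\geq1$. If $|\{f\neq0\}|\leq e^R$, then
\begin{equation*}
\norm{f}_{Cv_p}\lesssim R^{\beta_p/p}\norm{f}_p .
\end{equation*}
\end{corollary}

\begin{proof}
For $p=2$, use \eqref{EB2} and $\norm{f}_1\leq e^{R/2}\norm{f}_2$. For $p<2$, use Theorem~\ref{TOD}, H\"older's inequality and the estimate $\int_0^{e^R}\omega_p^{p'}\lesssim R^r$, noting that $r/p'=\beta_p/p$.
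\end{proof}

\begin{remark}\label{RGap}
The exponent in Corollary~\ref{CRD} is the best possible for every $p\in(1,2]$. Indeed, a smaller one would, by Proposition~\ref{PCA} below, contradict Theorem~\ref{TCA}.

For $p=2$ this does not determine the largest r.i.~space $X$ with $X*L^2\subseteq L^2$. By Corollary~\ref{CRD}, and by Theorem~\ref{THerz} applied to the sets $S_n$, we have for large $t$
\begin{equation*}
t^{1/2}\log^{(\nu-1)/2}t\lesssim\sup_{|E|\leq t}\norm{\chi_E}_{Cv_2}\lesssim t^{1/2}\log^{\nu/2}t .
\end{equation*}
Our method does not close this gap.
\end{remark}

\section{Convolution algebras}\label{CHCA}

We call an r.i.~space $X$ a convolution algebra on a group if $X*X\subseteq X$. In that case
\begin{equation}\label{EAlg}
\norm{f*g}_X\lesssim\norm{f}_X\norm{g}_X\qquad\text{for }f,g\geq0 .
\end{equation}
Otherwise there would be non-negative unit vectors with $\norm{f_n*g_n}_X>n^5$, and the convolution of $\sum n^{-2}f_n$ with $\sum n^{-2}g_n$ would not belong to $X$. Every r.i.~space contained in $L^1$ is a convolution algebra. In this section we construct Orlicz algebras that are not of this kind.

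\subsection{A sufficient condition}

We work with a sequence of Young functions that agree near zero. The corresponding spaces have the same global component and are locally $L^p$, but the two components are joined at smaller and smaller heights.

\begin{definition}
Let $1<p\leq2$ and $\beta\geq0$. For $m\in\mathbb N$ put
\begin{equation*}
\Phi_m(u)=u^p\max\{2^m,\log(1/u)\}^\beta,\qquad\Phi_m(0)=0 .
\end{equation*}
Fix $m_0$ so large that $\beta2^{-m_0}<p-1$ and that $\Phi=\Phi_{m_0}$ is convex. By $Z_{p,\beta}$ we denote the Orlicz space $L^\Phi$ with the Luxemburg norm.
\end{definition}

Every Orlicz space $Y$ whose Young function is equivalent to $u^p\log^\beta(1/u)$ near zero satisfies $Y=WL(Y,Z_{p,\beta})$. It is therefore natural to allow an arbitrary local component.

\begin{proposition}\label{PCA}
Let $G$ be a unimodular group, $1<p\leq2$ and $\kappa\geq0$. Assume that
\begin{equation}\label{ERD}
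\norm{f}_{Cv_p}\lesssim R^{\kappa/p}\norm{f}_p\qquad\text{whenever }R\geq1\text{ and }|\{f\neq0\}|\leq e^R .
\end{equation}
Then, for every $\beta>\kappa$ and every r.i.~space $Y$, the space $X=WL(Y,Z_{p,\beta})$ is a convolution algebra on $G$ and $X*L^p\subseteq L^p$.
\end{proposition}

\begin{proof}
By \eqref{ESplit} and \eqref{EMod} we may discard the local parts. It then suffices to show that non-negative $f,g\in L^\infty\cap Z_{p,\beta}$ satisfy $\norm{f}_{Cv_p}<\infty$ and $f*g\in L^\infty\cap Z_{p,\beta}$. Such functions belong to $L^\infty\cap L^p\subseteq L^2$, so $f*g$ is bounded by the Cauchy--Schwarz inequality. After multiplying by constants, we may assume that
\begin{equation*}
f,g\leq\exp(-2^{m_0}),\qquad\int\Phi(f)\leq1,\qquad\int\Phi(g)\leq1 .
\end{equation*}

For $m\geq m_0$ let $f^{(m)}$ be the restriction of $f$ to the set $\{f\leq\exp(-2^m)\}$ and let $f_m=f^{(m)}-f^{(m+1)}$. Define $g^{(m)}$ and $g_m$ in the same way. Where $f_m\neq0$, we have both $\Phi(f)\geq2^{m\beta}f^p$ and $\Phi(f)\geq\exp(-2^{m+2})$. Hence
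\begin{equation*}
\norm{f_m}_p\leq2^{-m\beta/p},\qquad|\{f_m\neq0\}|\leq\exp(2^{m+2}).
\end{equation*}
Put $\varepsilon_m=2^{-m(\beta-\kappa)/p}$ and note that $\sum\varepsilon_m<\infty$. By \eqref{ERD} and H\"older's inequality,
\begin{equation}\label{EBlock}
\norm{f_m}_{Cv_p}\lesssim\varepsilon_m,\qquad\norm{f_m}_1\leq\exp(2^{m+2})\,\varepsilon_m .
\end{equation}
In particular, $\norm{f}_{Cv_p}<\infty$.

Let $q_m=p-\beta2^{-m}>1$ and write $1/q_m=\vartheta+(1-\vartheta)/p$. Then $\vartheta=p'(1/q_m-1/p)\leq p'\beta2^{-m}$. It follows from \eqref{EBlock} and the Riesz--Thorin theorem that
\begin{equation*}
\norm{f_m}_{Cv_{q_m}}\lesssim\exp(\vartheta2^{m+2})\,\varepsilon_m\lesssim\varepsilon_m .
\end{equation*}
There is thus a constant $C$, independent of $m$, such that convolution with $f_m/(C\varepsilon_m)$ is a contraction on both $L^{q_m}$ and $L^p$.

We now change the local component. The function $\Phi_m(u)/u^{q_m}$ is non-decreasing and $\Phi_m(u)/u^p$ is non-increasing, so Lemma~\ref{LInt} applies to $\Phi_m$. Furthermore, $\Phi\leq\Phi_m$ everywhere, with equality on the range of $g^{(m)}$. Consequently
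\begin{equation*}
\int\Phi\Bigl(\frac{f_m*g^{(m)}}{C\varepsilon_m}\Bigr)\leq\int\Phi_m\Bigl(\frac{f_m*g^{(m)}}{C\varepsilon_m}\Bigr)\leq8\int\Phi_m(g^{(m)})=8\int\Phi(g^{(m)})\leq8 .
\end{equation*}
By the convexity of $\Phi$, this gives $\norm{f_m*g^{(m)}}_{Z_{p,\beta}}\leq8C\varepsilon_m$.

Applying the same estimate to $\check g$ and $\check f$ in place of $f$ and $g$, and using $(f*g)^{\vee}=\check g*\check f$, we also get $\norm{f^{(m)}*g_m}_{Z_{p,\beta}}\leq8C\varepsilon_m$. It remains to observe that
\begin{equation*}
f*g=\sum_{m,n\geq m_0}f_m*g_n\leq\sum_{m\geq m_0}f_m*g^{(m)}+\sum_{n\geq m_0}f^{(n)}*g_n .\qedhere
\end{equation*}
\end{proof}

\subsection{The characterisation}

On semisimple groups the sufficient condition obtained above is also necessary. To show this we use distant translates, an idea that goes back to H\"ormander \cite{Hormander}.

\begin{theorem}\label{TCA}
Let $G$ be a noncompact connected semisimple Lie group with finite centre. Let $1<p\leq2$ and $\beta\geq0$, let $Y$ be an r.i.~space and put $X=WL(Y,Z_{p,\beta})$. The following statements are equivalent:
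\begin{enumerate}
\item\label{TCA1} $X$ is a convolution algebra on $G$,
\item\label{TCA2} $X*L^p\subseteq L^p$,
\item\label{TCA3} $\beta>\beta_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement \ref{TCA3} implies the other two by Corollary~\ref{CRD} and Proposition~\ref{PCA}.

Assume \ref{TCA1}. Let $f,h\geq0$ be bounded and compactly supported, and let $U$ be a compact set that contains the supports of $h$ and $f*h$. As $G$ is not compact, there are $x_1,x_2,\ldots\in G$ for which the sets $Ux_i^{-1}$ are pairwise disjoint. For a bounded function $k\geq0$ supported in $U$, put $k_{[n]}(x)=\sum_{i\leq n}k(xx_i)$. Let $s_n=\Phi^{-1}(1/n)$, so that $s_n\to0$. For every $c>0$, dominated convergence gives
\begin{equation*}
\int\Phi\Bigl(\frac{s_nk_{[n]}}{c}\Bigr)=\int\frac{\Phi(s_nk/c)}{\Phi(s_n)}\longrightarrow\int\Bigl(\frac kc\Bigr)^p .
\end{equation*}
Thus $s_n\norm{k_{[n]}}_{Z_{p,\beta}}\to\norm{k}_p$. The quantities $\norm{k_{[n]}}_X$ and $\norm{k_{[n]}}_{Z_{p,\beta}}$ differ by at most a constant multiple of $\norm{k}_\infty$, because the two spaces have the same global component. Hence also $s_n\norm{k_{[n]}}_X\to\norm{k}_p$. Since $f*h_{[n]}=(f*h)_{[n]}$, we may apply \eqref{EAlg} to $f$ and $h_{[n]}$ and pass to the limit to obtain
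\begin{equation*}
\norm{f*h}_p\lesssim\norm{f}_X\norm{h}_p .
\end{equation*}
By monotone convergence, this implies \ref{TCA2}.

Finally, suppose that $\beta\leq\beta_p$. Put $s=r$ if $p<2$ and $s=r+d$ if $p=2$. In both cases $\beta_p=sp-r$, and Lemma~\ref{LVol} gives $\int_{S_n}\varphi_p\gtrsim n^{s-1}e^{n/p}$. Consider the bounded bi-$K$-invariant function
\begin{equation*}
f=\sum_{n\geq2}\frac{e^{-n/p}}{n^s\log n}\,\chi_{S_n}.
\end{equation*}
It belongs to $X$, because
\begin{equation*}
\int\Phi(f)\lesssim\sum_{n\geq2}\frac{n^{\beta-sp+r-1}}{\log^pn}\leq\sum_{n\geq2}\frac1{n\log^pn}<\infty .
\end{equation*}
On the other hand, Theorem~\ref{THerz} yields $\norm{f}_{Cv_p}\gtrsim\sum_{n\geq2}(n\log n)^{-1}=\infty$. So \ref{TCA2} fails.
\end{proof}

As a consequence we obtain the announced counterexample, whose statement does not involve amalgams.

\begin{corollary}\label{COC}
The $L^p$-conjecture is false for Orlicz spaces. Every noncompact connected semisimple Lie group with finite centre carries a reflexive Orlicz space that is a convolution algebra and is not contained in $L^1$. On $SL(2,\R)$ one may take $Z_{p,\beta}$ with $1<p<2$ and $\beta>p-1$, or with $p=2$ and $\beta>3$.
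\end{corollary}

\begin{proof}
Apply Theorem~\ref{TCA} with $Y=Z_{p,\beta}$. This space is reflexive since $\Phi$ and its complementary function satisfy the $\Delta_2$ condition. It contains every function with $f^*(t)=1/(1+t)$, and such functions are not integrable. For $SL(2,\R)$ we have $r=d=1$.
\end{proof}

\appendix
\section{Some remarks on connected groups}\label{Appendix}

In this appendix we show that, among connected groups, the counterexamples of Corollary~\ref{COC} and their compact extensions are the only ones. We begin with a positive result, which extends those of \cite{HKM} and \cite{AM} to a larger class of groups and to all r.i.~spaces.

\begin{proposition}\label{PAm}
Suppose that a group $G$ has a noncompact closed amenable normal subgroup $J$. Then every r.i.~space $X$ that is a convolution algebra on $G$ is contained in $L^1$.
\end{proposition}

\begin{proof}
Denote by $|\cdot|_J$ the left Haar measure of $J$ and by $[W]$ the Haar measure of the image of $W\subseteq G$ in $G/J$. For compact sets $W\subseteq G$ and $T\subseteq J$, Weil's integration formula gives
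\begin{equation}\label{EWeil}
[W]\,|T|_J\leq|WT|\leq[W]\,\bigl|(W^{-1}W\cap J)T\bigr|_J .
\end{equation}
Fix a compact neighbourhood $U$ of the identity and let $L\subseteq J$ be compact and of positive measure. The sets
\begin{equation*}
L'=\{u^{-1}lu;\ u\in U,\ l\in L\}\qquad\text{and}\qquad Q=\bigl((U^2)^{-1}U^2\cap J\bigr)L'
\end{equation*}
are compact subsets of $J$. By the F\o{}lner condition in the form given in \cite{EG}, there is a compact $T\subseteq J$ of positive measure with $|QT|_J\leq2|T|_J$. Put $E=UL$ and $D=UT$. Then $ED\subseteq U^2L'T$, so \eqref{EWeil} yields $|ED|\leq C_U|D|$ with $C_U=2[U^2]/[U]$.

Let $\phi$ be the fundamental function of $X$. Recall that $\phi(t)$ and $t/\phi(t)$ are non-decreasing and that $\int_0^th^*\leq t\norm{h}_X/\phi(t)$. By \eqref{EAlg},
\begin{equation*}
|E||D|=\int_{ED}\chi_E*\chi_D\leq\frac{C_U|D|}{\phi(|D|)}\norm{\chi_E*\chi_D}_X\lesssim|D|\,\phi(|E|),
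\end{equation*}
with a constant independent of $L$. Hence $\int_0^{|E|}h^*\lesssim\norm{h}_X$ for every $h\in X$. Since $J$ is not compact, $|E|\geq[U]\,|L|_J$ can be made arbitrarily large, and therefore $X\subseteq L^1$.
\end{proof}

Every locally compact group has a largest closed amenable normal subgroup, called its amenable radical. If the group is connected, then the quotient by this subgroup is a connected semisimple Lie group with trivial centre (see \cite[Section~3.3]{BM}). This allows us to combine Proposition~\ref{PAm} with the previous sections.

\begin{theorem}\label{TConn}
For a connected locally compact group $G$, the following statements are equivalent:
\begin{enumerate}
\item\label{TC1} some Orlicz space on $G$ is a convolution algebra and is not contained in $L^1(G)$,
\item\label{TC2} some r.i.~space on $G$ is a convolution algebra and is not contained in $L^1(G)$,
\item\label{TC3} $G$ is not compact and its amenable radical is compact.
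\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{TC1} implies \ref{TC2}. On a compact group all r.i.~spaces lie in $L^1$, so \ref{TC2} implies \ref{TC3} by Proposition~\ref{PAm}.

Assume \ref{TC3} and let $J$ be the amenable radical, equipped with its Haar probability measure. Then $G/J$ is a noncompact connected semisimple Lie group with trivial centre. Let $\nu$ be its pseudo-dimension. The modular function of $G$ is trivial on the compact group $J$, and $G/J$ has no non-trivial continuous homomorphism into $\R$, so $G$ is unimodular. For $f,h\geq0$ on $G$, define functions on $G/J$ by
\begin{equation*}
\bar f(xJ)=\int_Jf(xy)\,dy,\qquad h^\sharp(xJ)=\Bigl(\int_Jh(xy)^2\,dy\Bigr)^{1/2}.
\end{equation*}
Minkowski's inequality gives $(f*h)^\sharp\leq\bar f*h^\sharp$, whence $\norm{f}_{Cv_2}\leq\norm{\bar f}_{Cv_2}$. As $\norm{\bar f}_1=\norm{f}_1$ and $\norm{\bar f}_2\leq\norm{f}_2$, the inequality \eqref{EB2} passes from $G/J$ to $G$. Thus \eqref{ERD} holds on $G$ with $p=2$ and $\kappa=\nu$. By Proposition~\ref{PCA}, the space $Z_{2,\beta}$ is a convolution algebra on $G$ for every $\beta>\nu$. It is not contained in $L^1(G)$, because the Haar measure of $G$ is infinite and non-atomic.
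\end{proof}

\end{document}
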